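# Computing the Joint Law of Number Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Setlur and Chang proposed that, for any hamiltonian, the number fluctuation $N(k,k')$ and even the probability of each momentum configuration follow from the momentum distribution. Their formula fails at finite size. We prove a correct version for lattice fermions in a large volume $V$, for all modes at once. For every finite-range hamiltonian and every positive temperature, the joint law of the occupation numbers agrees, after $o(V)$ of them are changed, with that of a mixture of Gaussian states whose mixing entropy is $o(V)$. In a weakly mixing phase a single Gaussian state suffices. If that phase is normal, the law is the product law fixed by the momentum distribution, and its Shannon entropy is the one-body entropy up to $o(V)$. No small parameter and no rate of decay of correlations is assumed.

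## I. Joint Number Fluctuations

Let $|j\rangle$, $j\in\{0,1\}^M$, be the joint eigenstates of the occupation numbers $n_k=c_k^\dagger c_k$ of $M$ fermion modes. The objects we compute are the law of these numbers in a state $\rho$ and its covariance,

$$
w[\rho](j)=\langle j|\rho|j\rangle,\qquad N(k,k')=\langle n_kn_{k'}\rangle-\langle n_k\rangle\langle n_{k'}\rangle. \tag{1}
$$

Two facts are immediate: $N(k,k)=\langle n_k\rangle(1-\langle n_k\rangle)$, and the rows of $N$ sum to zero when the particle number is fixed. Setlur and Chang (*Computing Number Fluctuations*, 1998, Eqs. (15) and (18)) went further and expressed $w$ and $N$ through the $\langle n_k\rangle$ alone. Their derivation inverts the rectangular matrix $(j_k)$, and its conclusion is false. For two particles in four modes with $H=\pm(n_1n_2+n_3n_4)$, symmetry gives $\langle n_k\rangle=1/2$ at every temperature, whereas

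$$
N(1,2)=\frac{e^{\mp\beta}}{2e^{\mp\beta}+4}-\frac14 .
$$

For local systems, however, a formula of this kind does hold to leading order in the volume. Five lemmas will lead us to Theorems 1 and 2, and from there to the formulas (17)–(19).

We work on the torus $(\mathbb Z/L)^d$ with $V=L^d$ sites, $\nu$ orbitals per site and $M=\nu V$. The Majorana generators $\gamma_u$, with $u=(x,\alpha)$ and $1\le\alpha\le2\nu$, satisfy $\{\gamma_u,\gamma_l\}=2\delta_{ul}$. A monomial is a product of distinct generators times a phase. We write $A_x$ for the translate of a local operator $A$, and $|X|^2=X^\dagger X$. The derivative

$$
\partial_uX=\tfrac12(\gamma_uX\mp X\gamma_u)\qquad(X\text{ even or odd, respectively})
$$

removes $\gamma_u$ from a monomial, up to sign, and kills monomials that do not contain it.

All states commute with parity, and $\rho(X)=\operatorname{tr}\rho X$. The Gaussian state $\rho^G$ has the two-point function of $\rho$ and obeys Wick's rule. Constants $C$ never depend on $L$.

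The modes are $c_k=(\mu_{k1}+i\mu_{k2})/2$, where for $a=(k,1),(k,2)$

$$
\mu_a=\sum_uO_{au}\gamma_u,\qquad O\text{ real orthogonal},\qquad |O_{au}|\le KV^{-1/2}. \tag{2}
$$

Such a basis, with $K$ fixed, is called *flat*. The main example is a *Bloch basis*. There each mode is a plane wave $V^{-1/2}e^{i\mathbf k\cdot x}$ times an orbital vector, which may depend on $\mathbf k$.

For a function $F(j)$ put $\nabla_kF=F|_{j_k=1}-F|_{j_k=0}$ and $\nabla_I=\prod_{k\in I}\nabla_k$. We compare laws by the transport distance

$$
W(w,w')=\min\sum_k\delta_k=\max_{|\nabla_kF|\le1}|w(F)-w'(F)|. \tag{3}
$$

The minimum is over couplings, and $\delta_k$ is the probability of disagreement at $k$. Let $S$ denote entropy and $h$ the binary entropy function. On any set of modes, the entropies of two coupled laws differ by at most the sum of $h(\delta_k)$ over that set. Hence $W=o(V)$ implies $S(w)-S(w')=o(V)$.

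It will help to let $\rho_L$ be a random state, drawn from a finite ensemble with mean $\mathbb E$. Let $\omega$ be a translation-invariant state on $\mathbb Z^d$. Its entropy density is $s(\omega)=\lim S(\omega_Q)/|Q|$ along cubes $Q$. We call the sequence $\rho_L$ *regular with limit* $\omega$ if

$$
\frac1V\sum_x\mathbb E\,\rho_L(A_x)\to\omega(A)\ \text{ for all local }A,\qquad \liminf\frac{\mathbb E\,S(\rho_L)}V\ge s(\omega). \tag{4}
$$

The restrictions of any translation-invariant state to cubes are regular. So is any locally convergent sequence with $s(\omega)=0$. Thermal states are covered as well.

**Lemma 1.** *Let $H=\sum_xH_x$, with $H_0$ local, even and Hermitian, and let $0<\beta<\infty$. Every subsequence of the states $\rho_L\propto e^{-\beta H}$ has a regular subsequence. If $H$ conserves particle number, the same holds for the canonical states whose filling tends to a number in $(0,1)$.*

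*Proof.* By compactness we may assume the first half of (4). Take as trial state $\sigma$ a product of copies of $\omega_Q$ on cubes covering all but $o(V)$ sites. If $L\to\infty$ and then $Q$ grows, its energy and entropy per site tend to $\omega(H_0)$ and $s(\omega)$. The Gibbs state has the same limiting energy and minimizes the free energy. This gives the second half of (4).

In the canonical case let $\mathcal Z_n$ be the partition function with $n$ particles. Splitting $\sigma$ into number sectors with weights $p_n$ gives

$$
\sum_np_n\log\mathcal Z_n\ge S(\sigma)-\beta\sigma(H)-\log(M+1).
$$

The $p_n$ concentrate within $o(V)$ of the prescribed number, and $|\log\mathcal Z_n|\le CV$. It therefore suffices to bound $|\log(\mathcal Z_{n+1}/\mathcal Z_n)|$ when $n/M$ stays away from 0 and 1. Let $\psi$ run over an eigenbasis with $n$ particles and $c^\dagger$ over the on-site creation operators. Since $\|[H,c^\dagger]\|\le C$, Jensen's inequality gives

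$$
(n+1)\mathcal Z_{n+1}=\sum_{\psi,\,c}\langle c^\dagger\psi,e^{-\beta H}c^\dagger\psi\rangle\ge(M-n)\,e^{-\beta CM/(M-n)}\mathcal Z_n .
$$

Exchanging $c$ and $c^\dagger$ gives the opposite bound. ∎

We next add a little noise. Let $\Phi_t$ multiply each monomial of degree $r$ by $e^{-rt}$, and put $\rho^t=\rho\circ\Phi_t$. This map is an average over independent sign changes of the generators, so $\rho^t$ is a faithful state for $t>0$. It commutes with $\rho\mapsto\rho^G$ and is multiplicative on disjoint supports. Its generator $-\sum_u\gamma_u\partial_u$ is unchanged by the rotation $O$. On functions of the $n_k$ it therefore flips each bit independently, with probability $(1-e^{-2t})/2\le t$.

A faithful state defines a Hilbert norm $\|X\|_\rho^2=\rho(\{X^\dagger,X\})$. By the Riesz lemma there are unique odd operators $\xi_u$, the *scores*, such that

$$
\rho(X\gamma_u)=\rho(\{X,\xi_u\})\quad\text{for all }X. \tag{5}
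$$

The entropy condition in (4) forces the scores to be nearly local.

**Lemma 2.** *A regular sequence has a subsequence along which the following holds for almost every $t>0$. For each $\epsilon>0$ there are local odd operators $A^1,\dots,A^{2\nu}$ such that the scores of $\rho_L^t$ obey*

$$
\limsup\frac1V\sum_{x,\alpha}\mathbb E\,\|\xi_{x\alpha}-A^\alpha_x\|^2_{\rho_L^t}\le\epsilon^2. \tag{6}
$$

*Proof.* For $\lambda>0$ define

$$
\mathcal F_\lambda(\rho,u)=\sup_X\big[\,2\operatorname{Re}\rho(X^\dagger\gamma_u)-\rho(X^\dagger X)-\lambda\rho(XX^\dagger)\,\big].
$$

In infinite volume the supremum is over local $X$. It is at most 1, and the choice $X=\gamma_u/(1+\lambda)$ shows that it is at least $1/(1+\lambda)$. If $\rho$ is faithful with eigenvalues $r_n$, maximizing entry by entry gives

$$
\mathcal F_\lambda=\sum_{m,n}|(\gamma_u)_{mn}|^2\frac{r_n^2}{r_n+\lambda r_m},\qquad
\int_0^\infty\Big(\mathcal F_\lambda-\frac1{1+\lambda}\Big)\frac{d\lambda}\lambda=\operatorname{tr}\big[(\rho-\gamma_u\rho\gamma_u)\log\rho\big].
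$$

An even density matrix evolves by $\dot\rho^t=\frac12\sum_u(\gamma_u\rho^t\gamma_u-\rho^t)$ and tends to $2^{-M}$. Integrating $dS(\rho^t)/dt$, we obtain for every state

$$
M\log2-S(\rho)=\frac12\sum_u\int_0^\infty\!\!\int_0^\infty\Big(\mathcal F_\lambda(\rho^t,u)-\frac1{1+\lambda}\Big)\frac{d\lambda}\lambda\,dt. \tag{7}
$$

Let $\mathcal I_L(t,\lambda)$ be the ensemble mean of $\frac1{2V}\sum_u\big(\mathcal F_\lambda(\rho_L^t,u)-\frac1{1+\lambda}\big)$. Let $\mathcal I(t,\lambda)$ be the same quantity per site for $\omega^t$. Testing with local $X$ gives $\liminf\mathcal I_L\ge\mathcal I\ge0$.

Apply (7) to $\rho_L$, and also to $\omega_Q$, for which the supremum is over fewer $X$. With the measure $dt\,d\lambda/\lambda$, this gives

$$
\limsup\iint\mathcal I_L\le\nu\log2-s(\omega)\le\iint\mathcal I .
$$

By Fatou's lemma $\mathcal I$ is integrable, and by dominated convergence $\iint(\mathcal I-\mathcal I_L)_+\to0$. Hence $\mathcal I_L\to\mathcal I$ in $L^1$, and almost everywhere along a subsequence.

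Now $\mathcal F_\lambda$ is decreasing in $\lambda$. It is also convex and bounded, hence continuous. It follows that $\mathcal I_L(t,1)\to\mathcal I(t,1)$ for almost every $t$. Finally, (5) gives

$$
\|\xi_u-A\|_\rho^2=\mathcal F_1(\rho,u)-\big[2\operatorname{Re}\rho(A^\dagger\gamma_u)-\|A\|_\rho^2\big].
$$

Choose $A^\alpha$ to nearly attain $\mathcal F_1(\omega^t,(0,\alpha))$. Dropping its even part can only increase the bracket, so $A^\alpha$ may be taken odd. This proves (6). ∎

To compare $\rho$ with $\rho^G$ we take a second copy of the system, with primed generators that anticommute with the first. For $0\le\theta\le\pi/2$ put

$$
m_a=\cos\theta\,\mu_a+\sin\theta\,\mu_a',\qquad e_a=\frac{dm_a}{d\theta}=-\sin\theta\,\mu_a+\cos\theta\,\mu_a'. \tag{8}
$$

Together these form a Majorana basis of the doubled system. In the next two lemmas a real function $f(j)$ is identified with the operator obtained by inserting the occupations $\frac12(1+im_{k1}m_{k2})$. We write $f_a=\nabla_kf$ for $a=(k,1),(k,2)$, and

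$$
\|f\|_r^2=\max_j\sum_{|I|\le r}(\nabla_If(j))^2 .
$$

**Lemma 3.** *If $|F|\le1$ and $t>0$, then*

$$
\|\Phi_tF\|_r\le C(t,r). \tag{9}
$$

*For every real $f$ and every monomial $A$ of degree at most $r$,*

$$
\sum_x|[f,A_x]|^2\le C(r)\sum_{1\le|I|\le r}(\nabla_If)^2. \tag{10}
$$

*Proof.* Fix $j$ and let $y$ be its noisy copy. The bits of $y$ are independent, with variance $\eta^2=(1-e^{-4t})/4$. We have $\nabla_I\Phi_tF(j)=e^{-2t|I|}\,\mathbb E\nabla_IF(y)$. Parseval's identity for the law of $y$ reads

$$
\sum_I\eta^{2|I|}\big(\mathbb E\nabla_IF(y)\big)^2=\mathbb EF(y)^2\le1 .
$$

This gives (9).

For (10), use $X\gamma_u=\pm(\gamma_uX-2\partial_uX)$ to move the generators of $A_x$ to the left of $f$. Then $[f,A_x]$ is a sum of terms $2^{|J|}U\partial_Jf$, where $U$ is unitary and $J$ is a nonempty set of generators of $A_x$. Each $J$ occurs for at most $r$ values of $x$. So the left side of (10) is at most $C\sum_{1\le|J|\le r}|\partial_Jf|^2$.

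Extend this sum to all generators of the doubled system. It is then invariant under orthogonal changes of basis, and we evaluate it in the basis (8). Derivatives along the $e_a$ vanish. If $J$ consists of generators $m_a$ and meets exactly the modes in $I$, then $|\partial_Jf|^2=4^{-|I|}(\nabla_If)^2$. There are $3^{|I|}$ such sets. ∎

Let $\Pi X=\sum_u\rho(\partial_uX)\gamma_u$ for odd $X$. This is the orthogonal projection onto the linear fields in the norm $\|\cdot\|_\rho$. Given a Hermitian even monomial $E$, an index $u$, and real weights $|v_x|\le KV^{-1/2}$, define the fluctuation operators

$$
Z_a=\sum_xv_xO_{a,u+x}\big(E_x-\rho(E_x)\big). \tag{11}
$$

Let $\Gamma$ be a Hermitian odd monomial of degree $r$, and put

$$
B=(1-\Pi)\sum_xv_x\Gamma_x,\qquad b_a=\tfrac12\{\mu_a,B\}=\sum_lO_{al}\partial_lB .
$$

Then $b_a$ is a sum of $r$ operators (11), one for each generator $u$ of $\Gamma$, with $E=\partial_u\Gamma$. Let $\Delta^2$ be the sum of $\sum_a\rho(Z_a^4)$ over these $r$ families.

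The central step is that $B$ nearly commutes with every smooth function of the occupation numbers.

**Lemma 4.** *Let the unit vector $\psi$ represent $\rho\otimes\sigma$, where $\sigma$ is any state of the second copy. Then*

$$
\|[f,B]\psi\|\le C\big(\Delta^{1/4}+V^{-1/10}\big), \tag{12}
$$

*where $C$ depends only on $\Gamma$, $K$ and a bound for $\|f\|_{r+1}$.*

*Proof.* Write $\delta=[f,\cdot\,]$. We bound $\delta^2B$ first and then interpolate between $B$ and $\delta^2B$. We repeatedly use the operator Cauchy–Schwarz inequality

$$
\Big\|\sum X_iU_iY_i\Big\|\le\max\|U_i\|\,\Big\|\sum X_iX_i^\dagger\Big\|^{1/2}\Big\|\sum Y_i^\dagger Y_i\Big\|^{1/2}.
$$

We claim that, in operator norm,

$$
\delta^2B=\cos\theta\sum_af_a\,m_ab_a\,f_a+O(V^{-1/2}). \tag{13}
$$

By linearity it is enough to treat $\sum_xv_x\Gamma_x$, since the subtracted part of $B$ is a sum of $r$ operators of that form and of degree one. Expand $\delta^2\Gamma_x$ by the Leibniz rule.

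Consider first a term in which the two $\delta$'s fall on different generators. It begins with $P\,\delta\gamma=\delta(P\gamma)-(\delta P)\gamma$ for some monomial $P$, and it ends with a similar expression. It is thus a sum of four terms $(\delta A_x)U_x(\delta A'_x)$, with $A,A'$ monomials and $U_x$ unitary. By (10), their sum against $v_x$ is $O(V^{-1/2})$.

The remaining terms have the form $P(\delta^2\gamma_u)P'$. Since $\delta e_a=0$ and $\delta^2m_a=f_am_af_a$,

$$
\delta^2\gamma_u=\cos\theta\sum_aO_{au}f_am_af_a .
$$

Now write

$$
Pf_am_af_aP'=f_aPm_aP'f_a+[P,f_a]m_af_aP'+f_aPm_a[f_a,P'].
$$

These terms are summed over $x$ and $a$ with coefficients $v_xO_{a,u+x}=O(1/V)$. Applying (10) to each $f_a$ gives $\sum_{x,a}|[f_a,P_x]|^2\le C$, and likewise for $P'$ and the adjoints. Also $\sum_{x,a}f_a^2\le CV$. So the last two terms contribute $O(V^{-1/2})$.

In the first term, move $m_a$ to the left of $P$. The anticommutators are $O(V^{-1/2})$ and $\sum_af_a^2\le C$, so this also costs $O(V^{-1/2})$. What remains is the sum in (13).

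It follows from (13) that, for every unit vector $\phi$,

$$
\|\delta^2B\,\phi\|^2\le C\sum_{\text{families}}\sum_a\|Z_af_a\phi\|^2+C/V .
$$

Each family satisfies

$$
\sum_aZ_a^2\le C,\qquad\sum_a|[Z_a,f]|^2\le\frac CV,\qquad\sum_a|[Z_a,f_a]|^2\le\frac CV. \tag{14}
$$

Indeed, orthogonality of $O$ turns the first sum into $\sum_xv_x^2(E_x-\rho(E_x))^2$ and the second into $\sum_xv_x^2|[E_x,f]|^2$. Cauchy–Schwarz in $x$ bounds the third by $K^2V^{-1}\sum_{a,x}|[E_x,f_a]|^2$. The last two are then controlled by (10).

Using $[Z^2,g]=Z[Z,g]+[Z,g]Z$, we deduce from (14) that

$$
\sum_a\|[Z_a^2,g_a]\phi\|^2\le C/V\qquad\text{for }g_a=f\text{ and for }g_a=f_a .
$$

The case $g_a=f_a$ yields

$$
\sum_a\|Z_af_a\phi\|^2=\sum_a\langle f_a\phi,Z_a^2f_a\phi\rangle\le C\Big(\sum_a\|Z_a^2\phi\|^2\Big)^{1/2}+CV^{-1/2}.
$$

Take $\phi=e^{-i\tau f}\psi$ with $\tau\ge0$. Differentiating $e^{i\tau f}Z_a^2e^{-i\tau f}\psi$ and using the case $g_a=f$ gives

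$$
\Big(\sum_a\|Z_a^2\phi\|^2\Big)^{1/2}\le\Delta+C\tau V^{-1/2}.
$$

The curve $\chi(\tau)=e^{i\tau f}Be^{-i\tau f}\psi$ therefore obeys

$$
\|\chi''(\tau)\|^2\le C\big(\Delta+(1+\tau)V^{-1/2}\big).
$$

The curve is also bounded. Odd operators with disjoint supports anticommute, so $B^2=\frac12\{B,B\}$ consists of $O(V)$ terms of size $O(1/V)$, and $\|B\|\le C$. Taylor's formula now gives, for any $T>0$,

$$
\|[f,B]\psi\|=\|\chi'(0)\|\le\frac CT+CT\big(\Delta+(1+T)V^{-1/2}\big)^{1/2}.
$$

The choice $T=(\Delta+V^{-2/5})^{-1/4}$ proves (12). ∎

We can now compare the two laws, provided the fluctuations (11) are small.

**Lemma 5.** *Let $\rho_L$ be regular and the bases flat. Suppose that for each $t>0$, each $E$ and each $u$, the operators (11) formed with $\rho_L^t$ satisfy*

$$
\max_v\ \mathbb E\sum_a\rho_L^t(Z_a^4)\to0, \tag{15}
$$

*where $v$ ranges over the weights $v_x=O_{a',(x,\alpha)}$, for all $a'$ and $\alpha$. Then $\mathbb E\,W(w[\rho_L],w[\rho_L^G])=o(V)$.*

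*Proof.* It suffices to prove this along a subsequence of any given subsequence. Take the subsequence and a value of $t$ supplied by Lemma 2. Put $\rho=\rho_L^t$ and $\sigma=\rho^G$. For $F$ as in (3), let $g=\Phi_tF$. Then

$$
|\rho_L(F)-\rho_L^G(F)|\le4tM+|\rho(g)-\sigma(g)|.
$$

Moreover $g_a=e^{-2t}\Phi_t\nabla_kF$, so $|g_a|\le1$, and $\|g_a\|_r\le C(t,r)$ by (9).

Evaluate $g$ on the rotated occupations, in the state $\rho\otimes\sigma$. Its mean $\varphi(\theta)$ runs from $\rho(g)$ at $\theta=0$ to $\sigma(g)$ at $\theta=\pi/2$. If $\bar a$ denotes the other Majorana index of the same mode, then

$$
\varphi'(\theta)=\sum_a\langle X_ae_a\rangle,\qquad X_a=\pm\tfrac i2\,m_{\bar a}g_a .
$$

Put $\xi_a=\sum_uO_{au}\xi_u$. By (5), $\Pi\xi_a=\frac12\sum_u\rho(\gamma_u\mu_a)\gamma_u$. Wick's rule for $\sigma$ says precisely that $\sigma(X\mu_a)=\sigma(\{X,\Pi\xi_a\})$. Both this identity and (5) extend to odd $X$ in the doubled system, as one checks on products using the evenness of both states. Thus

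$$
\langle X_ae_a\rangle=\big\langle\{X_a,\,-\sin\theta\,\xi_a+\cos\theta\,(\Pi\xi_a)'\}\big\rangle .
$$

The operator $-\sin\theta\,\Pi\xi_a+\cos\theta\,(\Pi\xi_a)'$ is a linear combination of the $e$'s, so it anticommutes with $X_a$. Therefore

$$
\varphi'(\theta)=-\sin\theta\sum_a\big\langle\{X_a,(1-\Pi)\xi_a\}\big\rangle. \tag{16}
$$

Replace each $\xi_{x\alpha}$ by $A^\alpha_x$. Since $\sum_a\|X_a\|^2_{\rho\otimes\sigma}\le M$ and $O$ is orthogonal, the error is at most

$$
M^{1/2}\Big(\sum_{x,\alpha}\|\xi_{x\alpha}-A_x^\alpha\|_\rho^2\Big)^{1/2}.
$$

By (6), its ensemble mean is at most $M(\epsilon+o(1))$.

After the replacement, $(1-\Pi)\xi_a$ becomes a fixed finite linear combination of operators $B$ with weights $v_x=O_{a,(x,\alpha)}$. For each of them,

$$
\{m_{\bar a}g_a,B\}=m_{\bar a}[g_a,B]+2\cos\theta\,b_{\bar a}g_a .
$$

The mean of the first term is bounded by Lemma 4. That of the second is at most $2\|b_{\bar a}\psi\|\le2r\Delta^{1/2}$. These bounds do not depend on $F$ or $\theta$. By (15) and Jensen's inequality, their ensemble means tend to zero uniformly in $a$.

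We conclude that $\limsup\mathbb E\,W/M\le4t+\pi\epsilon/2$. Let $\epsilon\to0$, and then let $t\to0$ through admissible values. ∎

Long-range order can violate (15). Measuring a vanishing fraction of the system restores it, and this gives a result valid in every phase.

**Theorem 1.** *Let $\rho_L$ be any regular sequence of states, or the Gibbs states of Lemma 1. There are Gaussian states $\sigma_z$ and probabilities $p_z$, with $S(p)=O(V^{2/3}\log V)$, such that for every sequence of flat bases*

$$
W\Big(w[\rho_L],\ \sum_zp_z\,w[\sigma_z]\Big)=o(V).
$$

The bound on $S(p)$ is essential to the statement, since each $|j\rangle$ is itself Gaussian.

*Proof.* Cover all but $o(V)$ sites by disjoint cubes $c$ of side $\ell$. Let $\ell\to\infty$ so slowly that the number $D=2^{2\nu\ell^d-1}$ of even sets of generators in a cube is at most $\log V$. Put $\kappa=V^{-1/3}$. Independently in each cube, with probability $\kappa$, choose one of these sets uniformly and measure its Hermitian monomial.

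Let $z$ record all choices and outcomes, let $p_z$ be its probability, and let $\rho_z$ be the resulting state. We take $\sigma_z=\rho_z^G$. The construction does not depend on the basis or on a subsequence, so we may assume that $\rho_L$ is regular. We have

$$
S(p)\le V\big(h(\kappa)+\kappa\log2D\big)=O(V^{2/3}\log V).
$$

The mean state is $\mathbb E\rho_z=\prod_c\Psi_c\,\rho_L$, where $\Psi_c$ conjugates by a random even monomial of $c$ with probability $\kappa/2$. This changes each local expectation by $O(\kappa)$ and does not lower the entropy. Hence $\mathbb E\,S(\rho_z)\ge S(\rho_L)-S(p)$, and the ensemble $\rho_z$ is regular.

The measurement also changes $w$ very little. For $F$ as in (3), the operator $e^{i\tau F}\gamma_ue^{-i\tau F}$ has norm one, and its frequencies lie in $[-1,1]$ because $\gamma_u$ flips one occupation at a time. Bernstein's inequality gives $\|[F,\gamma_u]\|\le1$. Summing over the cubes,

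$$
W(w[\rho_L],\mathbb E\,w[\rho_z])\le\kappa M .
$$

By Lemma 5 and the convexity of $W$, it remains to check (15). We may assume that $E$ has degree $r>0$, since otherwise $Z_a=0$.

Split $Z_a=Z_a^\circ+Z_a^\partial$, where $Z_a^\circ$ contains the terms whose $E_x$ lies within a cube. The other terms number $o(V)$, so $\sum_a(Z_a^\partial)^2=o(1)$ in norm. The identity $Z^2=(Z^\circ)^2+Z^\circ Z^\partial+Z^\partial Z$ and the first bound in (14) then reduce (15) to the same statement for $Z_a^\circ$.

Fix $a$ and put $y_x=v_xO_{a,u+x}$, so that $|y_x|\le K^2/V$. Let $T_c=\sum y_xE_x$, summed over the $E_x$ within $c$. If one of these $E_x$ was measured, with value $\pm1$, set $\hat T_c=\pm e^{-rt}y_xD/\kappa$. Otherwise set $\hat T_c=0$. Given $z$, the operator $Y=\sum_c(T_c-\hat T_c)$ differs from the centered operator $Z_a^\circ$ by a number. Hence

$$
\rho_z^t\big((Z_a^\circ)^4\big)\le16\,\rho_z^t(Y^4).
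$$

Even operators in different cubes commute, and the choices are independent. So

$$
\mathbb E\,\rho_z^t\Big(\prod_c(T_c-\hat T_c)^{n_c}\Big)=\rho_L\Big(\prod_c\Theta_c^{(n_c)}\Big),\qquad
\Theta_c^{(n)}=\mathbb E\sum_PP\,\Phi_t\big[(T_c-\hat T_c)^n\big]P .
$$

In $\Theta_c^{(n)}$ the mean is over the choice made in $c$, and $P$ runs over the corresponding outcome projections.

We have $\Theta_c^{(0)}=1$. The normalization of $\hat T_c$ gives $\Theta_c^{(1)}=e^{-rt}(\Psi_cT_c-T_c)$, of norm at most $\kappa\|T_c\|$. Also $\|T_c\|\le K^2D/V$ and $|\hat T_c|\le K^2D/(\kappa V)$, and $\hat T_c\ne0$ with probability at most $\kappa$. Consequently

$$
\sum_c\|\Theta_c^{(1)}\|\le CD\kappa,\qquad \sum_c\|\Theta_c^{(n)}\|\le CD^n(\kappa V)^{1-n}\quad(2\le n\le4).
$$

Each bound is at most $CD^nV^{-n/3}$. Expanding $Y^4$ gives $\mathbb E\,\rho_z^t(Y^4)\le CV^{-4/3}\log^4V$. The sum over the $2M$ values of $a$ tends to zero, uniformly in $v$. ∎

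In a pure phase no measurement is needed. Call $\omega$ *weakly mixing* if, for all local even $A$ and $A'$,

$$
|Q|^{-2}\sum_{y,y'\in Q}|\omega(A_yA'_{y'})-\omega(A)\omega(A')|\to0
$$

as the cube $Q$ grows. This holds whenever correlations decay, however slowly. Periodic phases with decaying correlations are included by enlarging the unit cell.

**Theorem 2.** *Let the states $\rho_L$ be regular with a weakly mixing limit, and let $\bar\rho_L$ be their averages over translations. Then in every Bloch basis*

$$
W\big(w[\rho_L],\,w[\bar\rho_L^{\,G}]\big)=o(V).
$$

*Proof.* The $n_k$ are translation invariant, so $w[\rho_L]=w[\bar\rho_L]$. The sequence $\bar\rho_L$ is regular by concavity of the entropy. We check (15) for $\rho=\bar\rho_L^{\,t}$, represented by a unit vector $\psi$. Its limit $\omega^t$ is weakly mixing because $\Phi_t$ is multiplicative on disjoint supports.

Put $\tilde E=E-\rho(E)$ and

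$$
\hat E(q)=\frac1V\sum_xe^{iq\cdot x}\tilde E_x,\qquad\Xi_y=\frac1V\sum_x\tilde E_x\tilde E_{x+y}.
$$

In a Bloch basis each $Z_a$ is a combination of four operators $\hat E(q)$, with coefficients of modulus at most $1/4$. We may replace each summand of $\hat E(q)$ by the average of the summands over a cube $Q$ around it. Convexity of $|\cdot|^2$ then gives

$$
|\hat E(q)|^2\le|Q|^{-2}\sum_{y,y'\in Q}e^{iq\cdot(y'-y)}\,\Xi_{y'-y}.
$$

Hence, for every vector $\phi$,

$$
\|Z_a\phi\|^2\le\|\phi\|\,|Q|^{-2}\sum_{y,y'\in Q}\|\Xi_{y'-y}\phi\| .
$$

Take $\phi=Z_a\psi$ and sum over $a$. Using $\sum_aZ_a^2\le C$ and $\|[\Xi_y,Z_a]\|\le C/V$, we get

$$
\sum_a\rho(Z_a^4)\le C|Q|^{-2}\sum_{y,y'\in Q}\|\Xi_{y'-y}\psi\|+CV^{-1/2}.
$$

Apply the same averaging to $\Xi_y$, over a second cube that grows after $L\to\infty$. Weak mixing gives

$$
\limsup\|\Xi_y\psi\|\le|\omega^t(EE_y)-\omega^t(E)^2| .
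$$

Letting $Q$ grow proves (15), and Lemma 5 applies. ∎

We can now write down the formulas we were after. Under the hypotheses of Theorem 2, with averages taken in $\bar\rho_L$,

$$
N(k,k')=\delta_{kk'}\langle n_k\rangle-|\langle c_k^\dagger c_{k'}\rangle|^2+|\langle c_kc_{k'}\rangle|^2+R(k,k'),\qquad\sum_k\max_{k'}R(k,k')^2=o(V). \tag{17}
$$

To see this, note that the first three terms are the covariance of $w'=w[\bar\rho_L^{\,G}]$, by Wick's rule. Group the modes with wave vectors $\pm\mathbf k$ into one block $\mathcal B$, of size at most $2\nu$. Translation invariance makes $w'$ a product over blocks. An optimal coupling of $w=w[\rho_L]$ and $w'$ gives $|R(k,k')|\le\delta_k+\delta_{k'}$. This handles $k'$ in the block of $k$.

For the other $k'$, consider $\mathcal D=\sum_{\mathcal B}S(w_{\mathcal B})-S(w)$. It vanishes for $w'$, so it is $o(V)$ by the remark after (3). Order the blocks. By the chain rule, $\mathcal D$ is the sum of the mutual informations between each block and all earlier ones, and also between each block and all later ones. Thus $\sum_{\mathcal B}\max_{\mathcal B'\ne\mathcal B}I(\mathcal B:\mathcal B')\le2\mathcal D$. Pinsker's inequality gives $8N(k,k')^2\le I(\mathcal B:\mathcal B')$ for $k\in\mathcal B$ and $k'\in\mathcal B'$, and (17) follows.

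Suppose finally that the phase is normal, meaning that $\rho_L$ also commutes with the particle number. Choose the orbital vectors to diagonalize the one-body density matrix at each $\mathbf k$; for spinless fermions there is nothing to choose. Then $w'$ is a product over single modes, and

$$
W\Big(w,\ \prod_k\langle n_k\rangle^{j_k}(1-\langle n_k\rangle)^{1-j_k}\Big)=o(V), \tag{18}
$$

$$
-\sum_jw(j)\log w(j)=\sum_kh(\langle n_k\rangle)+o(V). \tag{19}
$$

Equation (19) also says that the relative entropy between the two laws in (18) is $o(V)$. The interacting momentum distribution thus fixes the whole law to leading order, however far the state itself is from Gaussian. For example, put $(|1100\rangle+|0011\rangle)/\sqrt2$ on every site. This state is pure, yet its momentum occupations have the maximal entropy $4V\log2-o(V)$.

Neither hypothesis of Theorem 2 can be dropped. On a ring, mix equally the two Slater states that fill the even and the odd momenta. The limit is weakly mixing, but the entropy condition in (4) fails. The equal mixture of the empty and the full band is regular but not weakly mixing. In both cases $\langle n_k\rangle=1/2$ and $S(w)=\log2$, so (19) fails.

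Nor can (18) be strengthened to convergence in total variation, as free fermions with a fixed particle number already show. We have not obtained a rate for the $o(V)$ terms or the $1/V$ corrections to $N$, and (17) allows $o(V)$ exceptional rows.

The closest earlier results are of three kinds. First, central limit and Gaussification theorems establish Wick's rule for a fixed number of modes. They assume product or permutation-invariant states (Hudson, J. Appl. Prob. 10, 502; Krumnow, Zimborás and Eisert, arXiv:1708.01266) or clustering conditions (Lanford and Robinson, Commun. Math. Phys. 24, 193; Gluza et al., arXiv:1601.00671; Murthy and Srednicki, arXiv:1809.03681). Such statements cannot give (18) or (19), because every fixed number of bits can be independent while the entropy has an extensive deficit.

Second, Gibbs states are exact Gaussian mixtures at high temperature (Ramkumar, Cai, Tong and Jiang, 2025) and at weak coupling (Han, Zhao and Liu, arXiv:2609.35159; Bu and Ren, arXiv:2609.09608, who also treat small hopping). These results describe the entire state and in that respect say more than Theorem 1. They need a small parameter, however, and allow exponentially many components.

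Third, the entropy $S(w)$, known as the diagonal entropy, has been computed for Gaussian states whose modes are correlated in pairs or multiplets (Kormos, Bucciantini and Calabrese, arXiv:1406.5070; Bertini, Tartaglia and Calabrese, arXiv:1802.10589). Theorem 2 shows that in an interacting weakly mixing phase such two-point correlations are the only source of an extensive deficit. For the four-orbital example above, anticoncentration in a Haar-random basis is due to Oszmaniec et al. (arXiv:2012.15825). The pairing term in (17) is the noise signal proposed by Altman, Demler and Lukin (Phys. Rev. A 70, 013603).

Several tools are borrowed. The rotation (8) is Slepian's interpolation, used as in Stein's method, and the scores are a form of Helstrom's symmetric logarithmic derivative. Equation (7) combines the resolvent formula for relative entropy with a fermionic de Bruijn identity (compare Aza and Barbosa, arXiv:2008.05532). The last step of Lemma 4 is Landau's inequality, and the averaging in Theorem 2 is van der Corput's. The measurement in Theorem 1 follows the pinning arguments of Montanari, Raghavendra–Tan and Brandão–Harrow. The form of its conclusion is modelled on the classical decompositions of Eldan (arXiv:1612.04346) and Austin (arXiv:1810.07278). The new ingredients are Lemmas 2 and 4, which together allow Gaussian integration by parts against a function of all the modes at once.
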